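\documentclass{scrartcl}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\GL}{\mathrm{GL}}

\title{Enumeration of hypermaps with a rational boundary}
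\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boundary of a plane hypermap spells a word in two letters. When this word has a fixed number $2k$ of blocks, Eynard and Orantin expressed the generating function through the series $H_1$ of the case $k=1$. Lejeune recently derived their formula from a differential equation, and showed that replacing $H_1$ by $1/H_1$ counts the strongly connected hypermaps.

We remove the bound on the number of blocks. For boundary words weighted by an arbitrary finite automaton, we obtain the generating function from one Birkhoff factorization of $H_1$ evaluated at a matrix. The same formula with $1/H_1$ counts strongly connected hypermaps, and its functional inverse counts hypermaps with a simple boundary. For bounded face degrees we give a finite formula on the spectral curve and prove that these series are algebraic. Algebraicity holds in every genus, for any number of boundaries, and for the chain of matrices of any length.
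\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General motivations}

Hypermaps are the combinatorial form of the two-matrix model, and they include the Ising model on random maps. A boundary condition for them is a way of weighting the sequences of colors that can be read along the boundary.

The conditions with a bounded number of color changes are well understood \cite{EO05,BEL26,Lej26}. Many natural conditions are not of this kind: periodic patterns, a boundary magnetic field, an interaction between neighboring boundary spins, or the moments of a polynomial in the two matrices. The formula for $2k$ color changes is a sum over a Catalan number of permutations, with coefficients that are singular when two variables coincide. It does not tell us how to sum over $k$, and the few conditions of this second kind that have been solved were treated one at a time.

All these examples are computed by finite weighted automata. In this article we solve that whole class.

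\subsection{Lexicon and definitions}

We use the conventions of \cite{BEL26,Lej26}. A \emph{hypermap} is a plane map with oriented edges in which each inner face is bounded by a closed directed path. The face is \emph{white} if the path runs clockwise and \emph{black} otherwise. Our hypermaps are rooted at a corner of the outer face, and the map reduced to a vertex is allowed.

Walk counterclockwise around the hypermap from the root corner. Write $\X$ for each edge followed along its orientation and $\Y$ for each edge followed against it. The result is the \emph{boundary word}. A bridge has the outer face on both sides, and contributes one letter of each kind.

A hypermap is strongly connected exactly when it has no bridge \cite{BEL26}, and it is then called a \emph{blob}. A hypermap has a \emph{simple boundary} if it has at least one edge and its outer corners lie at distinct vertices.

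A series in noncommuting letters $\X_1,\dots,\X_m$ with coefficients in a field $\K$ is \emph{rational} if it has the form
\[
\sL=\lambda\,(1-P_1\X_1-\dots-P_m\X_m)^{-1}\mu,
\]
where the $P_j$ are square matrices, $\lambda$ is a row and $\mu$ is a column, all over $\K$. These are the series computed by finite weighted automata. They form an algebra, which contains the sum of the words of any regular language, and contains $(1-\mathsf p)^{-1}$ for any polynomial $\mathsf p$ without constant term \cite{BR11}. A \emph{rational boundary condition} weights each boundary word by its coefficient in such a series.

\subsection{Weights and generating series}

Fix an arbitrary bound $d\geqslant3$ on the degrees of the inner faces. A vertex has weight $t$, and a white or black inner face of degree $j$ has weight $t_j^\circ$ or $t_j^\bullet$. Let $\R$ be the ring of power series over $\Q$ in these variables.

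We write $\tau(w)\in\R$ for the total weight of the hypermaps with boundary word $w$. It is invariant under cyclic shifts of $w$, and $\tau(\emptyset)=t$. We define $\tau^{\mathrm b}(w)$ and $\tau^{\mathrm s}(w)$ in the same way for blobs and for simple boundaries, and we extend all three linearly. The series of $k$-alternating hypermaps and blobs of \cite{Lej26} are
\[
H_k=\delta_{k,1}+\tau\Big(\prod_{i=1}^k\frac1{x_i-\X}\,\frac1{y_i-\Y}\Big),\qquad
B_k=\tau^{\mathrm b}\Big(\prod_{i=1}^k\frac1{x_i-\X}\,\frac1{y_i-\Y}\Big).
\]

Now let $\Lambda$ be a commutative $\R$-algebra, complete and separated for the powers of an ideal $\fm$. Let $P,Q$ be $n\times n$ matrices with entries in $\fm$, for instance matrices of formal variables. For $M\in\GL_n(\Lambda)$ we set
\[
(M-P\X-Q\Y)^{-1}=\sum_wR_w\,w,\qquad
R_{w_1\cdots w_\ell}=M^{-1}\pi(w_1)M^{-1}\cdots\pi(w_\ell)M^{-1},
\]
where $\pi(\X)=P$ and $\pi(\Y)=Q$. We shall compute the three matrices
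\begin{gather*}
\bH(M)=\sum_w\tau(w)R_w,\qquad \bB(M)=\sum_w\tau^{\mathrm b}(w)R_w,\\
\bS(g)=\sum_{w=w_1\cdots w_\ell}\tau^{\mathrm s}(w)\,\pi(w_1)\,g\,\pi(w_2)\,g\cdots g\,\pi(w_\ell).
\end{gather*}
The series of any rational boundary condition, with a variable marking the length, is a linear combination of entries of $\bH(1)$, $\bB(1)$ or $\bS(1)$. The matrix weights $M^{-1}$ and $g$ of the corners are there to make the equations close.

\subsection{What was known before...}

\subsubsection{...about the methodology}

Our method differs from the accessibility method of \cite{BEL26,Lej26}, and it combines several existing ideas. Encoding noncommutative expressions by a matrix pencil is the linearization of automata theory and free probability \cite{BR11,HT05}. Lemma~\ref{lem:kernel} is a matrix version of the Tutte equation written for the alternating boundary in \cite{BC21}. Matrix kernels attached to automata were used for lattice paths in \cite{ABBG20}. The proof of Proposition~\ref{prop:law} is the factorization method for Lax equations \cite{RS79}. In Section~\ref{sec:alg} we use ordered words, as in Eynard's loop equations for the chain \cite{Eyn03}, and Popescu's theorem, which was applied to enumeration in \cite{BBDP17}.

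\subsubsection{...about the results}

Put $\nu=d-1$. The \emph{spectral curve} is parametrized by $x(z)=\sum_{i=-1}^{\nu}a_iz^{-i}$ and $y(z)=\sum_{i=-1}^{\nu}b_iz^i$, where $b_{-1}=1$ and
\[
a_i=t\delta_{i,-1}+\sum_jt_j^\bullet[z^{-i}]y(z)^{j-1}\quad(i\geqslant-1),\qquad
b_i=\sum_jt_j^\circ[z^i]x(z)^{j-1}\quad(i\geqslant0).
\]
Let $U(x)=\sum_jt_j^\circ x^{j-1}$, $W(x)=\tau((x-\X)^{-1})$ and $Y(x)=U(x)+W(x)$. As Laurent series in $z^{-1}$, one has
\begin{equation}\label{eq:curve}
Y(x(z))=y(z),
\end{equation}
see \cite[Theorem 8.3.1]{Eyn16} and \cite{AB25}. The series $H_1$ is also explicit, and by \cite{BEL26} it satisfies
\begin{equation}\label{eq:A1}
\partial_t\log H_1(x,y)=A_1(x,y):=[z^0]\frac1{(x-x(z))(y-y(z))}.
\end{equation}

There are rational functions $C_\sigma$ of the $x_i$ and $y_i$, indexed by the permutations $\sigma$ whose chords $x_i\sim y_{\sigma(i)}$ do not cross, such that
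\begin{equation}\label{eq:EO}
H_k=\sum_\sigma C_\sigma\prod_{i=1}^kH_1(x_i,y_{\sigma(i)}),\qquad
\delta_{k,1}-B_k=\sum_\sigma C_\sigma\prod_{i=1}^kH_1(x_i,y_{\sigma(i)})^{-1}.
\end{equation}
The first formula is due to Eynard and Orantin \cite{EO05}. Lejeune \cite{Lej26} obtained it by integrating a combinatorial equation for $\partial_tH_k$, proved the second formula, and proposed simple boundaries as a further problem. Other topologies are treated in \cite{EO08}, again with a fixed number of color changes.

With an unbounded number of changes, Carroll, Ortiz and Taylor solved the Ising model with a boundary magnetic field \cite{COT96}. The alternating boundary $(\X\Y)^r$ was solved for constellations by Bouttier and Carrance \cite{BC21}. They also indicated that its series is algebraic for general hypermaps, which Baillard, Carrance and Eynard proved in detail \cite{BCE26}. Chebasov treats two alternating boundaries \cite{Che26}. These conditions correspond to particular automata with one or two states.

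For the chain of matrices, mixed boundaries were left open in \cite{EPF09}. Orantin and Veliz-Osorio \cite{OV11} computed discs along which the colors appear in increasing order. Finally, algebraicity for arbitrary polynomials is known for \emph{freely independent} variables with algebraic laws \cite{SS15,And14}. The interacting matrices considered here are not free in general.

\subsection{Goals and outline of the article}\label{sec:goals}

Our formula rests on a construction which applies to any series
\[
h(x,y)=1+\sum_{p,q\geqslant0}h_{p,q}\,x^{-p-1}y^{-q-1},\qquad h_{p,q}\in\Lambda.
\]
Given $\Omega\in\GL_n(\Lambda)$, replace $y^{-1}$ by the matrix $Z=Q(\Omega-Px)^{-1}$, expanded in powers of $x$:
\[
h[\Omega]:=1+\sum_{p,q\geqslant0}h_{p,q}\,x^{-p-1}Z^{q+1}.
\]
This matrix has a unique Birkhoff factorization, in which $F_+$ contains no negative power of $x$:
\begin{equation}\label{eq:Gamma}
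h[\Omega]=F_+F_-,\qquad F_-=1+Q\,\Gamma_h(\Omega)\,x^{-1}+O(x^{-2}).
\end{equation}
This defines a matrix $\Gamma_h(\Omega)$. We let $\bG_h(M)$ be the unique solution $G$ of
\begin{equation}\label{eq:fixed}
G=\Gamma_h(M-PGQ).
\end{equation}
Section~\ref{sec:fact} justifies these definitions, including when $Q$ is singular. They do not involve the weights of the model.

\begin{thm}\label{th:main}
For every $n$, all $P,Q$ and every $M\in\GL_n(\Lambda)$,
\begin{equation}\label{eq:main}
\boxed{\ \bH(M)=\bG_{H_1}(M),\qquad \bB(M)=-\bG_{1/H_1}(M).\ }
\end{equation}
If $t$ is invertible in $\Lambda$, then $\Gamma_{H_1}$ is a bijection of $\GL_n(\Lambda)$, and for $g\in\GL_n(\Lambda)$ we have
\begin{equation}\label{eq:simple}
\bS(g)=t\,\big(\Gamma_{H_1}^{-1}(tg)+t\,PgQ-g^{-1}\big),
\end{equation}
where $\Gamma_{H_1}^{-1}$ is the inverse bijection.
\end{thm}

Since $d$ is arbitrary, these identities also hold coefficientwise for unbounded degrees. Both formulas \eqref{eq:EO} come from one triangular automaton, as we show in Section~\ref{sec:kalt}. Remark~\ref{rem:dt} gives the counterpart of Lejeune's differential equation. An automaton with a cycle sums over all $k$, and gives for example a closed form at the point where the $C_\sigma$ are singular.

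\begin{cor}\label{cor:diag}
For every $k\geqslant1$,
\[
H_k(x,\dots,x;y,\dots,y)=\frac1k\,[c^{k-1}]\exp\Big(k\sum_{j\geqslant0}\frac{c^j}{(j!)^2}\,\partial_x^j\partial_y^j\log H_1(x,y)\Big).
\]
The same formula with $-\log H_1$ in place of $\log H_1$ gives $\delta_{k,1}-B_k(x,\dots,x;y,\dots,y)$.
\end{cor}

Our second theorem replaces the factorization by finite linear algebra, at points where the spectral curve meets the determinantal curve of the automaton.

\begin{thm}\label{th:finite}
Let $\Omega,P,Q$ be matrices of independent indeterminates, and let $\Bbbk$ be an algebraic closure of $\operatorname{Frac}(\R)(\Omega,P,Q)$. Compute $\Gamma_{H_1}(\Omega)$ over $\Lambda=\Bbbk[\![s]\!]$, with letter weights $sP$ and $sQ$. The determinant of
\[
\Omega-s\,x(z)P-s\,y(z)Q
\]
has $n\nu$ simple roots $z_r$ of order $s^{-1/\nu}$. Let $v_r$ span the kernel of this matrix at $z_r$, and put $x_r=x(z_r)$, $y_r=y(z_r)$. Then the linear system
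\begin{equation}\label{eq:linear}
s\,G\,\big(P+t_d^\circ x_r^{\nu-1}Q\big)v_r+\sum_{j=0}^{\nu-2}x_r^j\,G_jv_r=\big(y_r-U(x_r)\big)v_r,\qquad 1\leqslant r\leqslant n\nu,
\end{equation}
in the $n\times n$ matrices $G,G_0,\dots,G_{\nu-2}$ has a unique solution, and $G=\Gamma_{H_1}(\Omega)$.
\end{thm}

Our third theorem concerns a larger model, the \emph{chain of $m\geqslant2$ matrices}. Let $\K$ be a field of characteristic zero. Let $J$ be an invertible symmetric tridiagonal $m\times m$ matrix over $\K$ with all $J_{i,i+1}\neq0$.

Consider connected maps on the oriented surface of genus $\gamma$, with $\ell\geqslant1$ distinct labelled rooted faces called boundaries. Each other face has degree at most $d$ and a color in $\{1,\dots,m\}$, which it gives to all its sides. The sides of the $a$-th boundary are colored according to a word $w_a$ in $\X_1,\dots,\X_m$. The weights are:
\begin{itemize}
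\item $t\in\K$ for a vertex;
\item $t_{i,j}\in\K$ for an inner face of color $i$ and degree $j$;
\item $\theta\,(J^{-1})_{ij}$ for an edge whose sides have colors $i$ and $j$, where $\theta$ is a formal variable.
\end{itemize}
Let $\tau_\gamma(w_1,\dots,w_\ell)\in\K[\![\theta]\!]$ be the total weight. An empty boundary occurs only in $\tau_0(\emptyset)=t$. The order in $\theta$ is at least half the total length of the words, so $\tau_\gamma$ extends multilinearly to series.

Hypermaps are the case $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The choice $(J^{-1})_{ij}=q^{|i-j|}$, with $q\neq0,\pm1$, gives a height model with $m$ levels, which is the Ising model for $m=2$.

\begin{thm}\label{th:alg}
For every chain, every $\gamma\geqslant0$, every $\ell\geqslant1$ and all rational series $\sL_1,\dots,\sL_\ell$ over $\K$, the series $\tau_\gamma(\sL_1,\dots,\sL_\ell)$ is algebraic over $\K(\theta)$.
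\end{thm}

\begin{cor}\label{cor:alg}
If $P,Q$ are matrices of indeterminates, then the entries of $\bH(1)$, $\bB(1)$ and $\bS(1)$ are algebraic over $\Q(t,t_j^\circ,t_j^\bullet,P,Q)$.
\end{cor}

Section~\ref{sec:H} proves the formula for $\bH$ and Theorem~\ref{th:finite}. Section~\ref{sec:B} completes Theorem~\ref{th:main} and returns to $k$-alternating boundaries. Section~\ref{sec:alg} proves the algebraicity statements.

\section{A formula for hypermaps with a rational boundary}\label{sec:H}

We first make the construction of $\bG_h$ precise. We then show that Tutte's equation is itself a Birkhoff factorization, and we eliminate the face weights from it.

\subsection{A few reminders on factorization}\label{sec:fact}

Let $\cL$ be the ring of series $F=\sum_{j\in\mathbb Z}F_jx^j$ whose coefficients are $n\times n$ matrices over $\Lambda$, with $F_j\to0$ in the $\fm$-adic topology as $j\to+\infty$. We write $F=[F]_++[F]_-$ for the splitting into powers $j\geqslant0$ and $j<0$. Accordingly $\cL=\cL_+\oplus\cL_-$, and both summands are closed under products. We write $\cL(\fm^r)$ and $\cL_\pm(\fm^r)$ when all coefficients have entries in $\fm^r$. The ring $\cL$ is complete for this filtration, so the sets $1+\cL_\pm(\fm)$ are groups.

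\begin{lem}\label{lem:birkhoff}
Each $F\in1+\cL(\fm)$ has a unique factorization $F=F_+F_-$ with $F_\pm\in1+\cL_\pm(\fm)$.
\end{lem}

\begin{proof}
We look for $V=F_-^{-1}$. The conditions $V\in1+\cL_-$ and $FV\in\cL_+$ are together equivalent to $V=1-[(F-1)V]_-$. The right-hand side is a contraction in $V$. Its unique fixed point lies in $1+\cL_-(\fm)$, and then $FV\in1+\cL_+(\fm)$.
\end{proof}

Since $Z\in\cL_+(\fm)$, the substitution $y^{-1}\mapsto Z$ is a ring morphism from $\Lambda(\!(x^{-1})\!)[\![y^{-1}]\!]$ to $\cL$. We have $h[\Omega]=1+Qf$, where
\[
f=\sum_{p,q\geqslant0}h_{p,q}\,x^{-p-1}(\Omega-Px)^{-1}Z^q.
\]
Define $\Psi\in\cL_-$ by contraction, and then $\Phi_h$ and $\Gamma_h$, through
\begin{equation}\label{eq:Phi}
\Psi=-[f(1+Q\Psi)]_-,\qquad \Phi_h=-\Psi(1+Q\Psi)^{-1},\qquad \Gamma_h(\Omega)=[x^{-1}]\Phi_h.
\end{equation}
The proof of the lemma gives $F_-^{-1}=1+Q\Psi$, hence $F_-=1+Q\Phi_h$. Thus \eqref{eq:Phi} agrees with \eqref{eq:Gamma} and needs no division by $Q$.

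Iterating \eqref{eq:Phi} writes each coefficient of $\Phi_h$ as a convergent sum of products of $\Omega^{-1}$, $P$ and $Q$, with scalar coefficients that are polynomials in the $h_{p,q}$. In particular,
\begin{equation}\label{eq:leading}
\Gamma_h(\Omega)=h_{0,0}\,\Omega^{-1}+(\text{products containing }P\text{ or }Q).
\end{equation}
It follows that $\Gamma_h$ preserves congruences modulo $\fm^r$. The right-hand side of \eqref{eq:fixed} is therefore a contraction in $G$, and $\bG_h(M)$ is well defined.

\begin{rem}\label{rem:generic}
Let $P',Q'$ be matrices of new indeterminates. All our constructions commute with the specialization $\Lambda[\![P',Q']\!]\to\Lambda$ sending them to $P,Q$. To prove an identity we may therefore assume that $P,Q$ are matrices of indeterminates. Then $\det Q$ is not a zero divisor, so we may cancel $Q$, or invert it in intermediate steps.
\end{rem}

\subsection{A matrix form of Tutte's equation}

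Delete the last boundary edge of a hypermap with boundary word $w\Y$. If this edge borders an inner face, that face is white and its other edges become letters $\X$. Otherwise the edge is a bridge, its other side is a letter $\X$ of $w$, and the hypermap splits in two. Both operations are reversible, which gives Tutte's equation (see also \cite{BCE26}):
\begin{equation}\label{eq:tutte}
\tau(w\Y)=\tau(w\,U(\X))+\sum_{w=w'\X w''}\tau(w')\,\tau(w'').
\end{equation}
Fix $M$, and put
\[
G=\bH(M),\qquad\Omega=M-PGQ,\qquad\Phi(x)=\sum_{p\geqslant0}\sum_w\tau(\X^pw)\,x^{-p-1}R_w\in\cL_-.
\]
Note that $[x^{-1}]\Phi=G$.

\begin{lem}\label{lem:kernel}
The kernel $K(x)=\Omega-Px-Q\,Y(x)$ satisfies
\begin{equation}\label{eq:kernel}
\Phi K=W-GP-[U\Phi]_+Q.
\end{equation}
Moreover, with $Z=Q(\Omega-Px)^{-1}$,
\begin{equation}\label{eq:plus}
(1+Q\Phi)(1-YZ)\in1+\cL_+(\fm).
\end{equation}
\end{lem}

\begin{proof}
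We have $R_\emptyset M=1$, $R_{w\X}M=R_wP$ and $R_{w\Y}M=R_wQ$. Sort the terms of $\Phi M$ according to the last letter of the word. The empty word contributes $W$. By cyclic invariance, the words ending in $\X$ contribute $[x\Phi]_-P$.

For the words ending in $\Y$, apply \eqref{eq:tutte} to $\tau(\X^pw\Y)$. The face term contributes $[U\Phi]_-Q$. A cut at a letter of $\X^p$ contributes $W\Phi Q$. A cut at a letter of $w$ contributes $\Phi PGQ$, because $R_{w'\X w''}=R_{w'}PR_{w''}$. Hence
\[
\Phi M=W+[x\Phi]_-P+[U\Phi]_-Q+W\Phi Q+\Phi PGQ.
\]
Since $[x\Phi]_+=G$, this is \eqref{eq:kernel}.

In particular $[\Phi K]_-=W$. Also $[K]_-=-QW$, so $(1+Q\Phi)K\in\cL_+$. Now $K=(1-YZ)(\Omega-Px)$, and $\Omega-Px$ is invertible in $\cL_+$. Thus the product in \eqref{eq:plus} lies in $\cL_+$, and it is congruent to $1$ modulo $\fm$.
\end{proof}

\subsection{An expression of \texorpdfstring{$\bH$}{H} as a function of \texorpdfstring{$H_1$}{H1}}\label{sec:proofH}

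Apply Lemma~\ref{lem:kernel} first to the one-state automaton $n=1$, $M=1$, $P=0$, $Q=y^{-1}$. In this case $1+Q\Phi=H_1(x,y)$, so
\[
H_1(x,y)\big(1-Y(x)\,y^{-1}\big)\in1+y^{-1}\R[x][\![y^{-1}]\!].
\]
Return to the general automaton and substitute $Z$ for $y^{-1}$. As $Z$ has no negative power of $x$, we get
\[
E_+:=H_1[\Omega]\,(1-YZ)\in1+\cL_+(\fm).
\]
Let $N_+$ be the product in \eqref{eq:plus}. Eliminating $1-YZ$ between the two relations gives
\[
H_1[\Omega]=\big(E_+N_+^{-1}\big)\,(1+Q\Phi).
\]
By Lemma~\ref{lem:birkhoff}, this is the Birkhoff factorization of $H_1[\Omega]$. By Remark~\ref{rem:generic} we may cancel $Q$, so $\Phi=\Phi_{H_1}$. The coefficient of $x^{-1}$ gives $G=\Gamma_{H_1}(M-PGQ)$. This proves the first identity of Theorem~\ref{th:main}.

\subsection{A finite formula on the spectral curve}

We now prove Theorem~\ref{th:finite}. Recall that $\nu\geqslant2$.

\paragraph{The roots.} Put $s=\varepsilon^\nu$ and $z=\zeta/\varepsilon$. The matrix $\Omega-sx(z)P-sy(z)Q$ has entries in $\Bbbk[\zeta^{\pm1}][\varepsilon]$. At $\varepsilon=0$ it equals $\Omega-b_\nu\zeta^\nu Q$, where $b_\nu=t_d^\circ a_{-1}^\nu\neq0$.

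The generic matrix $Q^{-1}\Omega$ has distinct nonzero eigenvalues $\lambda_1,\dots,\lambda_n$, with a basis of eigenvectors $e_1,\dots,e_n$. At $\varepsilon=0$ the determinant thus has $n\nu$ simple nonzero roots, namely the solutions of $b_\nu\zeta^\nu=\lambda_i$. Hensel's lemma lifts them to simple roots $\zeta_r\in\Bbbk[\![\varepsilon]\!]$, and we set $z_r=\zeta_r/\varepsilon$.

At $z_r$ the matrix has rank $n-1$, even modulo $\varepsilon$, so a column of its adjugate spans its kernel. We normalize $v_r\in\Bbbk[\![\varepsilon]\!]^n$ so that $v_r\equiv e_i$ modulo $\varepsilon$ when $b_\nu\zeta_r(0)^\nu=\lambda_i$.

\paragraph{The equations.} Let $G=\Gamma_{H_1}(\Omega)$ and $M=\Omega+s^2PGQ$. Then $G$ solves \eqref{eq:fixed} for the weights $sP,sQ$, so $G=\bH(M)$ by Section~\ref{sec:proofH}. Equation~\eqref{eq:kernel} for these weights is an identity between matrices over $\Bbbk[\![s,x^{-1}]\!][x]$. We can evaluate it at
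\[
x=x_r=a_{-1}\zeta_r\,\varepsilon^{-1}(1+O(\varepsilon)).
\]
By \eqref{eq:curve} we have $Y(x_r)=y_r$, hence $K(x_r)v_r=0$. So the right-hand side of \eqref{eq:kernel} annihilates $v_r$. The polynomial $[U\Phi]_+$ equals $t_d^\circ Gx^{\nu-1}$ plus terms of lower degree. This gives \eqref{eq:linear}, with $G_j=s\,[x^j](U\Phi)\,Q$.

\paragraph{Uniqueness.} The matrix of the system \eqref{eq:linear} has size $n\nu$. Its $r$-th column is made of the blocks
\[
v_r,\quad x_rv_r,\quad\dots,\quad x_r^{\nu-2}v_r,\quad s\big(P+t_d^\circ x_r^{\nu-1}Q\big)v_r.
\]
Multiply the block $x_r^jv_r$ by $(\varepsilon/a_{-1})^j$, and the last block by $(\varepsilon\,t_d^\circ a_{-1}^{\nu-1}Q)^{-1}$. Modulo $\varepsilon$, the column becomes $(\zeta_r(0)^je_i)_{0\leqslant j<\nu}$. In the basis $(e_i)$ we obtain a direct sum of $n$ Vandermonde matrices, each with distinct nodes. The matrix is therefore invertible, and Theorem~\ref{th:finite} is proved.

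\section{A formula for strongly connected hypermaps}\label{sec:B}

The exchange of $H_1$ and $1/H_1$ comes from a group action: the multiplicative group of the series $h$ acts on the matrices $\Omega$. We prove this first, and then compare it with the decomposition of a hypermap along its bridges.

\subsection{A composition law}

\begin{prop}\label{prop:law}
Let $h,h'$ be series as in Section~\ref{sec:goals}. Put $\Gamma=\Gamma_h(\Omega)$ and $\Omega'=\Omega+P\Gamma Q-Q\Gamma P$. Then, with $y$ a scalar variable,
\begin{equation}\label{eq:lax}
(1+Q\Phi_h)\,(\Omega-Px-Qy)=(\Omega'-Px-Qy)\,(1+\Phi_hQ),
\end{equation}
and
\begin{equation}\label{eq:law}
\Gamma_{hh'}(\Omega)=\Gamma_h(\Omega)+\Gamma_{h'}(\Omega').
\end{equation}
\end{prop}

\begin{proof}
We invert $Q$, as allowed by Remark~\ref{rem:generic}. The matrix $Z^{-1}=(\Omega-Px)Q^{-1}$ commutes with $h[\Omega]=F_+F_-$. Therefore
\[
F_-Z^{-1}F_-^{-1}=F_+^{-1}Z^{-1}F_+.
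\]
The right-hand side has no negative power of $x$. Since $F_-=1+Q\Gamma x^{-1}+O(x^{-2})$, the left-hand side is $Z^{-1}+P\Gamma-Q\Gamma PQ^{-1}+O(x^{-1})$. Hence
\begin{equation}\label{eq:conj}
F_-\,(\Omega-Px)Q^{-1}=(\Omega'-Px)Q^{-1}F_-.
\end{equation}
Multiply on the right by $Q$ and use $F_-Q=Q(1+\Phi_hQ)$. This gives \eqref{eq:lax} at $y=0$, and the same relation shows that the terms in $y$ agree.

Equation~\eqref{eq:conj} also gives $F_-\,h'[\Omega]=h'[\Omega']\,F_-$. Write $h'[\Omega']=F_+'F_-'$. Then
\[
(hh')[\Omega]=F_+F_-\,h'[\Omega]=(F_+F_+')\,(F_-'F_-).
\]
This is the Birkhoff factorization of $(hh')[\Omega]$. The coefficient of $x^{-1}$ in $F_-'F_-$ gives \eqref{eq:law}.
\end{proof}

\begin{rem}\label{rem:dt}
The infinitesimal form of \eqref{eq:law} is a differential equation in $t$ for every automaton. Suppose that $\Omega,P,Q$ do not depend on $t$. Take $h=H_1$ and $h'=1+\epsilon A_1$ with $\epsilon^2=0$, so that $hh'=H_1+\epsilon\,\partial_tH_1$ by \eqref{eq:A1}. For $h'$, Equation~\eqref{eq:Phi} reduces to $\Phi_{h'}=[f]_-$. Thus $\Gamma_{h'}(\Omega')=\sum_{p,q}h'_{p,q}\,[x^py^q](\Omega'-Px-Qy)^{-1}$, with $h'_{p,q}=\epsilon\,[z^0]x(z)^py(z)^q$. We obtain
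\[
\partial_t\Gamma_{H_1}(\Omega)=[z^0]\big(\Omega'-Px(z)-Qy(z)\big)^{-1}.
\]
This plays the role of \cite[Theorem 1]{Lej26}, and the factorization \eqref{eq:Gamma} integrates it.
\end{rem}

\subsection{From general hypermaps to blobs}

Delete all the bridges of a hypermap and keep the component of the root vertex. It is a blob, with a boundary of some length $\ell$. Its outer corners provide $\ell+1$ slots, because the root corner is split in two.

The hypermap is recovered by inserting in each slot a sequence of bridges, each leading to an arbitrary rooted hypermap. Depending on its orientation, a bridge leading to a hypermap with boundary word $w$ adds $\X w\Y$ or $\Y w\X$ to the boundary. With $G=\bH(M)$, the total weight of a slot is therefore
\[
\sum_{j\geqslant0}M^{-1}\big((PGQ+QGP)M^{-1}\big)^j=\widetilde M^{-1},\qquad\widetilde M:=M-PGQ-QGP.
\]
This proves
\begin{equation}\label{eq:blobdec}
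\bH(M)=\bB(\widetilde M).
\end{equation}

Let $\Omega=M-PGQ$, so that $\Gamma_{H_1}(\Omega)=G$. Apply Proposition~\ref{prop:law} with $h=H_1$ and $h'=1/H_1$. Here $\Omega'=M-QGP=\widetilde M+PGQ$, and $\Gamma_1=0$. Equation~\eqref{eq:law} becomes
\[
-G=\Gamma_{1/H_1}\big(\widetilde M-P(-G)Q\big).
\]
Thus $\bG_{1/H_1}(\widetilde M)=-G=-\bB(\widetilde M)$. Every $\widetilde M\in\GL_n(\Lambda)$ arises in this way, since the equation $M=\widetilde M+P\bH(M)Q+Q\bH(M)P$ is solved by contraction. This proves the second identity of \eqref{eq:main}.

\subsection{From general hypermaps to simple boundaries}

Assume that $t$ is invertible and put $g=\bH(M)/t$. Splitting a hypermap at all the outer corners of its root vertex gives a sequence of pieces. Each piece is a hypermap with a simple boundary, with an arbitrary rooted hypermap glued by its root vertex into every outer corner except the root corner. If we leave out the weight of the root vertex, the total weight of a piece is $\bS(g)/t$. Hence $g=(M-\bS(g)/t)^{-1}$, that is,
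\begin{equation}\label{eq:simpledec}
\bS(g)=t\,(M-g^{-1}).
\end{equation}
This is the usual relation between a matrix-valued resolvent and its $R$-transform \cite{Voi95}.

By \eqref{eq:leading} with $h_{0,0}=t$, for any invertible $g$ the equation $\Gamma_{H_1}(\Omega)=tg$ determines $\Omega^{-1}$ by contraction. So $\Gamma_{H_1}$ is a bijection of $\GL_n(\Lambda)$. Given $g$, take this $\Omega$ and put $M=\Omega+tPgQ$. Then $\bH(M)=tg$ by Section~\ref{sec:proofH}, and \eqref{eq:simpledec} becomes \eqref{eq:simple}. The proof of Theorem~\ref{th:main} is complete.

\subsection{Back to \texorpdfstring{$k$}{k}-alternating hypermaps}\label{sec:kalt}

We check that Theorem~\ref{th:main} contains \eqref{eq:EO}, and then prove Corollary~\ref{cor:diag}.

Write $(\xi_1,\dots,\xi_{2k})=(x_1,y_1,\dots,x_k,y_k)$ and $D=\operatorname{diag}(\xi_a)$, and work with power series in the $\xi_a^{-1}$. Let $\Pi$ and $\Pi'$ be the projections on the odd and even coordinates. For a matrix $N$ to be chosen, take
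\[
M=1-D^{-1}N,\qquad P=D^{-1}\Pi,\qquad Q=D^{-1}\Pi',\qquad \widehat G=\bG_h(M)D^{-1}.
\]
By Theorem~\ref{th:main}, $\widehat G$ is the image of $(D-N-\Pi\X-\Pi'\Y)^{-1}$ under $\tau$ if $h=H_1$, and under $-\tau^{\mathrm b}$ if $h=1/H_1$. For any $h$, Equation~\eqref{eq:lax} at $\Omega=M-P\bG_h(M)Q$ reads
\begin{equation}\label{eq:VK}
VK=K'V',
\end{equation}
where $V=D(1+Q\Phi_h)D^{-1}$, $V'=1+\Phi_hQ$, and
\[
K=D-\Pi x-\Pi'y-N-\Pi\widehat G\Pi',\qquad K'=D-\Pi x-\Pi'y-N-\Pi'\widehat G\Pi.
\]
As $\Phi_h$ is a power series in $x^{-1}$, we may set $x=x_i$ in this identity.

\paragraph{The triangular automaton.} Let $N$ have ones just above the diagonal and zeros elsewhere. For $a<c$ of different parities put $\eta_{a,c}=\delta_{a+1,c}+\widehat G_{a,c}$. Then $\eta_{1,2k}$ equals $H_k$ for $h=H_1$, and $\delta_{k,1}-B_k$ for $h=1/H_1$.

All the matrices involved are upper triangular. The diagonal of $h[\Omega]$ is
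\[
(1,h(x,y_1),\dots,1,h(x,y_k)).
\]
Its entries are $1+O(x^{-1})$, so it is also the diagonal of $F_-$, $V$ and $V'$.

Suppose that $a$ is odd and $c$ is even. Restrict \eqref{eq:VK} to the indices in $[a,c]$ and set $(x,y)=(\xi_a,\xi_c)$. The first column and the last row of $K$ and of $K'$ then vanish. Delete this column and this row from both sides of \eqref{eq:VK}, and take determinants. After cancelling the common diagonal factors of $V$ and $V'$, we find
\[
\mu(K)=h(\xi_a,\xi_c)\,\mu(K'),
\]
where $\mu$ denotes the corresponding minor. This minor is a Hessenberg determinant, with expansion
\[
\mu(K)=(-1)^{c-a}\Big(\prod_{a<i<c}K_{ii}\Big)\sum_{a=i_0<\dots<i_p=c}\ \frac{\prod_{j=1}^p(-K_{i_{j-1},i_j})}{\prod_{j=1}^{p-1}K_{i_j,i_j}}.
\]
The entries $K_{ii}=K'_{ii}$ for $a<i<c$ are nonzero and independent of $h$. Above the diagonal, $-K_{i,i'}$ equals $\eta_{i,i'}$ if $i$ is odd and $i'$ is even, equals $1$ if $i$ is even and $i'=i+1$, and vanishes otherwise. The same holds for $K'$ with the parities exchanged.

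Consequently $\eta_{a,c}$ is a linear combination of terms of two kinds, with coefficients in $\Q(\xi)$ that do not depend on $h$:
\begin{itemize}
\item a product of $\eta$'s over a partition of $[a,c]$ into at least two intervals of even size;
\item $h(\xi_a,\xi_c)$ times a product of $\eta$'s over a partition of $[a+1,c-1]$ into intervals of even size.
\end{itemize}
When $a$ is even, the same argument applies with $K$ and $K'$ exchanged. By induction on $c-a$, we get $\eta_{1,2k}=\sum_\sigma C_\sigma\prod_ih(x_i,y_{\sigma(i)})$, summed over non-crossing matchings, with $C_\sigma$ independent of $h$. The choices $h=H_1^{\pm1}$ give both formulas \eqref{eq:EO}.

\paragraph{Proof of Corollary~\ref{cor:diag}.} Now take two states, $D=\operatorname{diag}(x_1,y_1)$ and $N=\left(\begin{smallmatrix}0&1\\v&0\end{smallmatrix}\right)$, where $v$ is a formal variable. Put $\eta=1+\widehat G_{1,2}$ and $c=v\eta$. The coefficient $[v^k]c$ is $H_k(x_1,\dots,x_1;y_1,\dots,y_1)$ if $h=H_1$, and it is $\delta_{k,1}-B_k$ at the same point if $h=1/H_1$.

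The first row of $V$ is $(1,0)$, and that of $K'$ is $(x_1-x,-1)$. So the entry $(1,2)$ of \eqref{eq:VK} at $x=x_1$ gives
\[
\eta=V'_{2,2}(x_1)=(F_-)_{2,2}(x_1).
\]
The first row of $Z$ is zero, and $Z_{2,2}=\big(y_1-c/(x_1-x)\big)^{-1}$. Hence $h[\Omega]$ and its factors are lower triangular, and their entries $(2,2)$ form a scalar factorization. Taking logarithms,
\[
\log\eta=\Big[\log h\Big(x,\,y_1-\frac c{x_1-x}\Big)\Big]_-\bigg|_{x=x_1}.
\]
For a series $f(x)$ with only negative powers, the value of $[f(x)(x_1-x)^{-j}]_-$ at $x_1$ is $(-1)^jf^{(j)}(x_1)/j!$. Indeed, for $f=x^{-p-1}$ both equal $\binom{p+j}{j}x_1^{-p-j-1}$. Taylor's formula in $y$ now gives
\[
c=v\exp\Big(\sum_{j\geqslant0}\frac{c^j}{(j!)^2}\,(\partial_x^j\partial_y^j\log h)(x_1,y_1)\Big).
\]
Lagrange inversion concludes the proof.

\section{Algebraicity in every topology}\label{sec:alg}

We prove Theorem~\ref{th:alg} by extracting from Tutte's equations a finite system with a single catalytic variable.

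\subsection{A few introductory notations}

We use the following case of Popescu's nested approximation theorem, see \cite{Pop86} and \cite[Theorem 5.8]{Ron18}.

\begin{thm}[Popescu]\label{th:popescu}
Consider a finite system of polynomial equations whose coefficients are algebraic power series in $\K[\![\theta,u]\!]$. Suppose that it has a solution in $\K[\![\theta,u]\!]$ in which certain specified unknowns do not depend on $u$. Then it has such a solution made of algebraic power series.
\end{thm}

We also need Tutte's equation for the chain. Let $\mathbf w=(w_2,\dots,w_\ell)$, and delete the edge carrying the last side of the first boundary. Suppose that its other side has color $i$. That side belongs to an inner face, to the same boundary, or to another boundary. The three cases give the three lines of
\begin{equation}\label{eq:T}
\begin{aligned}
T_i(w;\mathbf w)={}&\sum_{j=1}^dt_{i,j}\,\tau_\gamma(w\X_i^{j-1},\mathbf w)\\
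&+\sum_{w=w'\X_iw''}\Big(\tau_{\gamma-1}(w',w'',\mathbf w)+\sum_{\substack{\gamma'+\gamma''=\gamma\\ I'\sqcup I''=\{2,\dots,\ell\}}}\tau_{\gamma'}(w',\mathbf w_{I'})\,\tau_{\gamma''}(w'',\mathbf w_{I''})\Big)\\
&+\sum_{a=2}^\ell\ \sum_{w_a=w'\X_iw''}\tau_\gamma\big(w\,w''w',(w_b)_{b\neq1,a}\big),
\end{aligned}
\end{equation}
with $\tau_{-1}=0$. Restoring the weight of the edge, we obtain the two equivalent forms
\begin{equation}\label{eq:tutteJ}
\tau_\gamma(w\X_j,\mathbf w)=\theta\sum_i(J^{-1})_{ji}\,T_i(w;\mathbf w),\qquad
\sum_jJ_{ij}\,\tau_\gamma(w\X_j,\mathbf w)=\theta\,T_i(w;\mathbf w).
\end{equation}
These identities extend multilinearly to series.

\subsection{A finite system of equations}

We argue by induction on the \emph{complexity} $2\gamma+\ell$, for all fields $\K$ at once. The disc, of complexity $1$, is covered by the same argument, since no term of lower complexity occurs there.

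Write $\sL_1=\lambda\sR\mu$ with $\sR=(1-\sum_jP_j\X_j)^{-1}$. After adding a zero row and column to the $P_j$, we may assume that one entry of $\sR$ equals $1$. Put $\sE_u=(1-u\X_1)^{-1}$, and let
\[
\cV=\{\X_m^{k_m}\cdots\X_2^{k_2}\X_1^{k_1}\ :\ 0\leqslant k_1,\dots,k_m\leqslant d\},
\]
ordered lexicographically by $(k_m,\dots,k_1)$. Our unknowns are the matrices
\[
\Theta_v(u)=\tau_\gamma(\sE_u\sR\,v,\sL_2,\dots,\sL_\ell),\qquad v\in\cV,
\]
whose entries lie in $\K[u][\![\theta]\!]$. The series we want is $\lambda\,\Theta_\emptyset(0)\,\mu$. We abbreviate $T_i(\,\cdot\,;\sL_2,\dots,\sL_\ell)$ to $T_i(\,\cdot\,)$.

\begin{lem}\label{lem:closed}
Let $v\in\cV$ contain only letters $\X_j$ with $j>i$. Then \eqref{eq:T} expresses each entry of $T_i(\sE_u\sR v)$ as a polynomial in the entries of the matrices $\Theta_{v'}(u)$ and $\Theta_{v'}(0)$, $v'\in\cV$. The coefficients of this polynomial are algebraic power series in $\theta,u$.
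\end{lem}

\begin{proof}
The first line of \eqref{eq:T} is $\sum_jt_{i,j}\Theta_{v\X_i^{j-1}}(u)$, and the words $v\X_i^{j-1}$ belong to $\cV$.

In the second line, no cut falls in $v$. Summing $w'\otimes w''$ over the cuts of the entry $(\alpha,\beta)$ of $\sE_u\sR v$ gives
\[
\delta_{i,1}\,u\,\sE_u\otimes(\sE_u\sR v)_{\alpha\beta}+\sum_\kappa(\sE_u\sR P_i)_{\alpha\kappa}\otimes(\sR v)_{\kappa\beta}.
\]
Apart from the scalar $u$, each tensor factor is a $\K$-linear combination of entries of $\sE_u\sR$, $\sE_u\sR v$ or $\sE_0\sR v$. So a factor $\tau_{\gamma'}(\,\cdot\,,\sL_{I'})$ with $\gamma'=\gamma$ and $I'=\{2,\dots,\ell\}$ is a linear combination of our unknowns and their values at $0$. The same holds for $\gamma''$ and $I''$. Every other factor has lower complexity, and so does the term $\tau_{\gamma-1}$.

For the third line, write $\sL_a=\lambda'\sR'\mu'$, with matrices $P_j'$. Summing $w''w'$ over the cuts of $\sL_a$ gives
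\[
\sum_{\kappa,\kappa'}(P_i')_{\kappa\kappa'}\,(\sR'\mu')_{\kappa'}\,(\lambda'\sR')_\kappa.
\]
This series is rational, and so is its product with an entry of $\sE_u\sR v$. These terms have one boundary fewer, hence lower complexity.

All the terms of lower complexity thus have arguments that are rational over $\K(u)$. By the induction hypothesis for the field $\K(u)$, they are algebraic over $\K(u,\theta)$. They also lie in $\K[u][\![\theta]\!]$, so they are algebraic power series.
\end{proof}

Introduce further unknown matrices $\Theta_v^0$ and $\Theta_v^1$, where $\Theta_v^0$ is required not to depend on $u$, and impose
\begin{equation}\label{eq:s0}
\Theta_v=\Theta_v^0+u\,\Theta_v^1.
\end{equation}
This forces $\Theta_v^0=\Theta_v(0)$ and $\Theta_v^1=(\Theta_v-\Theta_v(0))/u$. We now write one equation for each word of $\cV$.

For the empty word, we use $\sE_u\sR=1+u\,\sE_u\X_1+\sum_j\sE_u\sR\X_jP_j$ and the first form of \eqref{eq:tutteJ}:
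\begin{equation}\label{eq:s1}
\Theta_\emptyset=\Big(t\,\delta_{\gamma,0}\delta_{\ell,1}+\theta u\sum_i(J^{-1})_{1i}\,T_i(\sE_u)\Big)\mathrm{Id}+\theta\sum_{i,j}(J^{-1})_{ji}\,T_i(\sE_u\sR)\,P_j.
\end{equation}
Here $T_i(\sE_u)$ is one of the entries of $T_i(\sE_u\sR)$.

For a word $v\X_1\in\cV$, cyclic invariance and $\X_1\sE_u=(\sE_u-1)/u$ give
\begin{equation}\label{eq:s2}
\Theta_{v\X_1}=\Theta_v^1.
\end{equation}

For a word $v\X_j\in\cV$ with $j\geqslant2$, we use the second form of \eqref{eq:tutteJ} with $i=j-1$. As $J$ is tridiagonal, it reads
\begin{equation}\label{eq:s3}
J_{j-1,j}\,\Theta_{v\X_j}=-J_{j-1,j-1}\,\Theta_{v\X_{j-1}}-J_{j-1,j-2}\,\Theta_{v\X_{j-2}}+\theta\,T_{j-1}(\sE_u\sR v),
\end{equation}
where the term in $\X_{j-2}$ is absent for $j=2$. All the letters of $v$ have index at least $j$. So Lemma~\ref{lem:closed} applies, and $v\X_{j-1}$ and $v\X_{j-2}$ are words of $\cV$ smaller than $v\X_j$.

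\subsection{End of the proof}

By Lemma~\ref{lem:closed}, Equations \eqref{eq:s0}--\eqref{eq:s3} form a finite polynomial system with algebraic coefficients. We claim that it has only one solution in $\K[\![\theta,u]\!]$ with the $\Theta_v^0$ independent of $u$.

Suppose that two such solutions agree modulo $\theta^r$, where $r\geqslant0$. Then their terms $\theta T_i$ agree modulo $\theta^{r+1}$. By \eqref{eq:s1}, so do their matrices $\Theta_\emptyset$. Now go through $\cV$ in increasing order. Agreement of $\Theta_v$ modulo $\theta^{r+1}$ implies that of $\Theta_v^0$ and $\Theta_v^1$, by \eqref{eq:s0}. Equations \eqref{eq:s2} and \eqref{eq:s3} then give agreement for the next word, since $J_{j-1,j}\neq0$. The two solutions therefore agree modulo $\theta^{r+1}$, and the claim follows.

By Theorem~\ref{th:popescu}, this unique solution is algebraic. Hence $\lambda\Theta_\emptyset^0\mu$ is algebraic over $\K(\theta)$, which proves Theorem~\ref{th:alg}.

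\paragraph{Proof of Corollary~\ref{cor:alg}.} Apply Theorem~\ref{th:alg} over $\K=\Q(t,t_j^\circ,t_j^\bullet,P,Q)$, with $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\X_1=\X$, $\X_2=\Y$, and white as color $1$. Every edge has exactly one side of color $1$. The weight $\theta$ thus amounts to the invertible change of variables $P\mapsto\theta P$, $t_j^\circ\mapsto\theta^jt_j^\circ$. Hence $\bH(1)$ is algebraic.

Algebraic power series are stable under composition, and under inversion of a change of variables with invertible Jacobian at the origin (see \cite{Ron18}). Take the entries of $M-1$ as further variables. Showing the letter weights as arguments, we have
\[
\bH(M;P,Q)=\bH(1;M^{-1}P,M^{-1}Q)\,M^{-1},
\]
so $\bH(M)$ is an algebraic power series. It is divisible by $t$. The changes of variables $M\mapsto\widetilde M$ and $M\mapsto\bH(M)/t$ are therefore algebraic. At $P=Q=0$ they reduce to $M\mapsto M$ and $M\mapsto M^{-1}$, so their inverses are algebraic too. Equations \eqref{eq:blobdec} and \eqref{eq:simpledec} now show that $\bB$ and $\bS$ are algebraic.

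\section{Some concluding remarks}

The series $H_1$ determines every rational boundary condition through one factorization, and the relation between hypermaps and blobs is inversion in the group of Proposition~\ref{prop:law}. Our proof starts from Tutte's equation and is not bijective. It would be interesting to interpret the factors $F_\pm$ in terms of the slices of \cite{AB25}.

In higher topologies and for longer chains, we have proved algebraicity but have not given a closed form. The argument uses the tridiagonal shape of $J$ in \eqref{eq:s3}, so it does not cover the Potts model with three or more states.

We have not studied asymptotics. Theorem~\ref{th:finite} suggests looking for the singularities of $\bH$ where the roots $z_r$ meet other roots, where the system \eqref{eq:linear} degenerates, and where the map $\Omega\mapsto\Omega+P\Gamma_{H_1}(\Omega)Q$ is critical.

\end{document}
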